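\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\ask}[1]{\medskip\noindent$\bullet$ {\em #1}\ }

\title{The Relaxation Time of Directed Flocking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how long a group of birds can take to settle when the neighbor relation is not symmetric. Each of $n$ birds repeatedly averages its velocity with those of any birds it chooses within distance $R$, keeping a weight of at least $e^{-\lambda}$ for itself. Nothing is assumed about reciprocity or connectivity. We prove that (i) at any large time $t$, every velocity is within $O(n\lambda R/\ln t)$ of its limit; (ii) this is optimal up to an absolute constant for every $n\geq 3$. For small $\eps$, the worst-case time to come within $\eps$ of the limit is therefore $\exp\Theta(n\lambda R/\eps)$. We also show that, in the constant-speed Vicsek model with angle averaging, the headings converge on any directed network and from any initial configuration. The proofs start from Chazelle's {\em virtual bird}. We free it from symmetry by erasing the loops of its path, and we use it at many time scales to drive down a {\em thickness potential}.
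\end{abstract}

\section{Introduction}

What happens to a flock when attention is not mutual? A bird cannot see behind its head, one bird may see farther than another, and a bird that tracks its nearest neighbors need not be tracked by them. Each of these effects makes the flocking network directed. We ask how long the velocities can then take to settle, and we give an answer that is tight, in the exponent, in all the parameters of the model.

The undirected case is well understood. In the models that descend from Vicsek et al.~\cite{vicsek} and Cucker and Smale~\cite{CS}, a bird averages its velocity with those of its neighbors. Jadbabaie, Lin, and Morse~\cite{JLM} proved convergence under a connectivity hypothesis, which symmetry turned out to make unnecessary~\cite{HB,lorenz,moreau,yin}. Chazelle~\cite{chazelle} then asked for the convergence time. He showed that the network can keep switching for a tower-of-twos of logarithmic height, although the directions of flight are essentially fixed after single exponential time. Chazelle and Karntikoon~\cite{CK} bounded the time needed to bring the velocities within $\eps$ of their limits. Under a mild rule on the creation of edges, it is
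$$O(n^2/\rho)\log(1/\eps)+O(n^2/\rho)^{m+2}\log(n/\rho),$$
where $m$ bounds the number of flocks and $\rho$ is the smallest weight.

Both time bounds need an undirected network. Chazelle singles this out as the one serious restriction on his methods, since it excludes blind spots. Motsch and Tadmor~\cite{MT} likewise offer the vision cone as the typical difficulty that arises when asymmetry meets finite range, and they leave its analysis open. The literature has gone in two directions since. One weakens symmetry to some form of balance or delayed reciprocity~\cite{HT,MH,PCC}. The other allows directed networks and proves alignment to a common velocity under hypotheses on the graph, the kernel, or the initial data~\cite{ABR,cotil,martin,shen}. We know of no published bound on the relaxation time that is free of all such hypotheses. Nor is it clear that one should exist: in the related Hegselmann-Krause model, Etesami and Touri~\cite{ET} recently found that unequal radii can sustain an oscillation forever.

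\paragraph{The Model.}

Bird $i$ has position $x_i(t)$ and velocity $v_i(t)$ in ${\mathbb R}^d$, for $1\leq i\leq n$. For every integer $t\geq 0$,
\begin{equation}\label{model}
\begin{cases}
\, v_i(t+1)=\sum_j p_{ij}(t)\,v_j(t);\\
\, x_i(t+1)=x_i(t)+v_i(t+1),
\end{cases}
\end{equation}
where $P(t)=(p_{ij}(t))$ is row-stochastic. We say that $i$ {\em listens to} $j$ at time $t$ if $p_{ij}(t)>0$. We fix $R,\lambda>0$ and impose two conditions.
\begin{itemize}
\item {\em Range:} if $i$ listens to $j$ at time $t$, then $\|x_i(t)-x_j(t)\|_2\leq R$.
\item {\em Self-confidence:} $p_{ii}(t)\geq e^{-\lambda}$ for all $i$ and $t$.
\end{itemize}
We call any such system a {\em directed flock}. The matrices are otherwise arbitrary. They may depend on the state, on the past, or on an adversary, and their positive off-diagonal entries may be arbitrarily small. The model thus covers vision cones, unequal radii, occlusion, leaders, link failures, and nearest-neighbor rules with a limited range of sight. A bird that averages uniformly over itself and at most $k$ others has $\lambda=\ln(k+1)$.

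We also consider birds that fly in the plane at unit speed, with $v_i=(\cos\theta_i,\sin\theta_i)$. The two conditions stay the same, and the first line of~(\ref{model}) is replaced by one of the standard forms of the noiseless Vicsek rule.
\begin{itemize}
\item {\em Angle averaging}~\cite{JLM}: $\theta_i(t+1)=\sum_j p_{ij}(t)\theta_j(t)$, with all $\theta_i(0)\in[0,2\pi)$.
\item {\em Vector averaging}~\cite{vicsek}: $v_i(t+1)$ is the unit vector along $\sum_j p_{ij}(t)v_j(t)$.
\end{itemize}

\paragraph{The Results.}

The first two theorems match up to an absolute constant.

\begin{theorem}\label{upper}
Given $n,\lambda,R,R_0$, there is a time $t_*$ with the following property. In any directed flock of $n$ birds that start within distance $R_0$ of the origin, each velocity has a limit $v_i^\infty$ and, for all $t\geq t_*$,
$$\|v_i(t)-v_i^\infty\|_2\leq \frac{50\,n\lambda R}{\ln t}\,.$$
\end{theorem}

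\begin{theorem}\label{lower}
For any $n\geq 3$ and $\lambda,R>0$, there is a directed flock of $n$ birds on the line, starting within distance $nR$ of the origin, such that for all large $t$,
$$\max_i|v_i(t)-v_i^\infty|\geq \frac{n\lambda R}{600\ln t}\,.$$
\end{theorem}

The {\em relaxation time} of a flock is the time after which all velocities stay within $\eps$ of their limits. For $n\geq 3$, $R_0\geq nR$, and any $\eps$ that is small enough in terms of $n,\lambda,R,R_0$, its worst case is
$$\exp\Theta(n\lambda R/\eps).$$
The hidden constants are absolute, and neither the dimension nor the initial velocities play a role. The dependence on $1/\eps$, which is logarithmic in~\cite{CK}, has become exponential.

The upper bound extends to constant speed. For symmetric neighbor relations, convergence results of this kind go back to~\cite{HB,lorenz,moreau}.

\begin{theorem}\label{vicsekthm}
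Consider the Vicsek model with any directed network that satisfies the range and self-confidence conditions. Under angle averaging, every heading converges, whatever the initial configuration. The same holds under vector averaging if the initial velocities lie in an open half-plane. In both cases, $|\theta_i(t)-\theta_i^\infty|\leq 60\,n\lambda R/\ln t$ for all large $t$.
\end{theorem}

\ask{Are the hypotheses needed?}
Yes. Without self-confidence, two birds can swap their velocities at every step and remain side by side. Without a range, a bird can alternate forever between two leaders of different velocities. Vector averaging needs a condition on the initial data. To see why, start three birds at one point with headings $120^\circ$ apart, and let each average equally with the next. All three turn by $60^\circ$ at each step and fly around unit hexagons, within distance $4$ of one another.

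\ask{How exotic is the slow flock?}
Each bird listens to at most one other at a time, always with weight $1-e^{-\lambda}$. For $\lambda=\ln 2$, this is the usual equal-weight rule. The choice of neighbors is designed for the purpose, however. Theorem~\ref{lower} shows that the class of directed flocks admits no better bound. It does not say that any particular vision cone is this slow.

\paragraph{Discussion.}

Our starting point is taken from~\cite{chazelle}. There, a baton is passed from bird to bird backward in time, always to the fastest neighbor, and its trajectory is called a virtual bird. This yields an Escape Lemma, which says that $v_i(t)$ is close to $x_i(t)/t$. Each pass may displace the baton by $R$, so one has to show that passes are rare. This is done in~\cite{chazelle} by counting network switches and in~\cite{CK} by means of the $s$-energy. Both counts rest on symmetry. We make no attempt to count passes, and show that most of them cancel. The second ingredient, the thickness potential, has no counterpart in those papers.

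Several smaller devices are borrowed. Chronological loop erasure comes from the theory of random walks~\cite{lawler}. The quantity $x-tv$ is classical in the study of hard spheres~\cite{illner}, and the choice of a scale by pigeonhole is standard. Ever longer phases of one-way influence appear in the known counterexamples to directed consensus~\cite{BHOT,moreau}, where the agents have no positions to constrain them.

\section{The Proof Seen from Above}

The upper bound has two parts, one that explains the factor $1/\ln t$ and one that explains the factor $n$.

\ask{Why the logarithm?}
Follow the baton through a window of $L$ steps. Suppose that a bird holds it twice and is much slower in between. Because of self-confidence, its deficit shrinks by at most a factor of $e^{\lambda L}$ by the time the baton returns. If we pick the baton that is extremal for $tv-x$, we can detect deficits of order $1/t$. So, when $e^{\lambda L}\ll t$, the bird must have kept pace with the baton all along, and we may as well leave the baton with it. Once all loops are erased, fewer than $n$ passes remain. The baton thus drifts by about $nR$ every $\lambda^{-1}\ln t$ steps.

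\ask{Why $n$ and not $n^2$?}
Take $\lambda R/\ln t$ as the unit of velocity, and associate with each bird the interval between $x_i/t$ and $v_i$. These $n$ intervals have length $O(n)$, and a gap between them is never crossed. This confines each velocity to a range of $O(n^2)$. To do better, we observe that an interval shrinks unless its bird has company, and that a team of $k$ birds can only sustain a length of $O(k)$. Teams move and regroup, however, and they leave long intervals behind them. The thickness potential accounts for all of this at once. It decreases whenever the intervals cover a length much greater than $n$.

\ask{How can a flock be so slow?}
Three squads fly at two slightly different velocities. In turn, each squad copies the next while the other two preserve the two values. Every squad is fast half of the time, so the group stays together. Strung out in a line, a squad is visible from a distance of order $nR$. A phase can therefore last about $nR/\Delta$ steps, where $\Delta$ is the velocity gap. This is so long that the copy is almost perfect, and $\Delta$ decays only by a fraction $e^{-\Theta(n\lambda R/\Delta)}$.

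\section{The Upper Bound}

We prove the Escape Lemma in~\S\ref{virtual} and Theorem~\ref{upper} in~\S\ref{thick}. The Vicsek model is treated in~\S\ref{speed}.

\subsection{The Virtual Bird Without Symmetry}\label{virtual}

With constant speed in mind, we work with an inequality in place of the equation of motion. A {\em track} consists of real sequences $a_i(t),\xi_i(t)$, for $1\leq i\leq n$, and stochastic matrices $P(t)$ with $p_{ii}(t)\geq e^{-\lambda}$, such that
\begin{equation*}
\begin{cases}
\, a(t+1)=P(t)a(t);\\
\, \xi_i(t+1)-\xi_i(t)\geq a_i(t+1);\\
\, |\xi_i(t)-\xi_j(t)|\leq R \ \text{ whenever } p_{ij}(t)>0.
\end{cases}
\end{equation*}
The projection of a directed flock on any unit vector is a track. Put
$$y_i(t)=t\,a_i(t)-\xi_i(t)\qquad\text{and}\qquad Y(t)=\max_i y_i(t).$$
For any $s\geq 0$,
\begin{equation}\label{ystep}
y_i(s+1)\leq s\,a_i(s+1)-\xi_i(s)\leq \sum_j p_{ij}(s)\,y_j(s)+R.
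\end{equation}
So $Y$ grows by at most $R$ per step. The next lemma shows that it can take many steps to grow by $nR$.

\begin{lemma}\label{window}
For any integers $t,L\geq 1$,
$$Y(t+L)\leq Y(t)+\Bigl(1+\frac{L}{t}\Bigr)\Bigl(n-1+\frac{2L^2e^{\lambda L}}{t}\Bigr)R.$$
\end{lemma}

\begin{proof}
Write $T=t+L$ and choose $i$ with $y_i(T)=Y(T)$. We may assume that $y_i(T)\geq Y(t)$. For $t\leq s\leq T$, define the {\em slack} of bird $j$ as
$$z_j(s)=Y(t)+R(s-t)-y_j(s).$$
We have $z(t)\geq 0$ and, by~(\ref{ystep}), $z(s+1)\geq P(s)z(s)$. All slacks are therefore nonnegative, and
\begin{equation}\label{retain}
z_j(s+1)\geq e^{-\lambda}z_j(s).
\end{equation}

\smallskip\noindent{\em The baton.}
Set $i_T=i$. For $s=T-1,\ldots,t$, let $i_s$ maximize $a_j(s)$ among the birds $j$ to which $i_{s+1}$ listens at time $s$. We say that $i_s$ holds the baton at time $s$. By construction,
\begin{equation}\label{faster}
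a_{i_s}(s)\geq a_{i_{s+1}}(s+1).
\end{equation}
Together with the first inequality in~(\ref{ystep}), this gives $y_{i_{s+1}}(s+1)\leq y_{i_s}(s)+R$. It follows that $z_{i_s}(s)\leq z_i(T)\leq RL$ throughout the window. Put $H=Y(t)+RL$. If bird $j$ holds the baton at time $s$, then by~(\ref{retain}), for all $t\leq r\leq s$,
\begin{equation}\label{near}
0\leq H-y_j(r)\leq RL+z_j(r)\leq 2RLe^{\lambda L}.
\end{equation}
Define $\omega_j(r)=(\xi_j(r)+H)/r$. For the same bird $j$ and $t<r\leq s$,
\begin{equation}\label{pace}
\begin{split}
\omega_j(r-1)-\omega_j(r)
&=\frac{H+\xi_j(r)-r\bigl(\xi_j(r)-\xi_j(r-1)\bigr)}{r(r-1)}\\
&\leq\frac{H-y_j(r)}{r(r-1)}\leq\frac{2RLe^{\lambda L}}{t^2}\,.
\end{split}
\end{equation}
This bound holds whether or not $j$ has the baton at time $r$.

\smallskip\noindent{\em Erasing the loops.}
Set $s_0=t$ and $j_0=i_t$. Given $j_k$, let $s_{k+1}$ be the last time at which $j_k$ holds the baton. If $s_{k+1}=T$, stop and put $m=k$. Otherwise, let $j_{k+1}$ be the holder at time $s_{k+1}+1$. The birds $j_0,\ldots,j_m$ are distinct, so $m\leq n-1$, and $j_m=i$.

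We go from $\omega_{i_t}(t)$ to $\omega_i(T)$ by following $j_k$ during $[s_k,s_{k+1}]$. The bound~(\ref{pace}) applies to each of these $L$ steps. For $1\leq k\leq m$, bird $j_k$ listens to $j_{k-1}$ at time $s_k$, so the change of bird alters $\omega$ by at most $R/t$. Therefore
$$\omega_{i_t}(t)-\omega_i(T)\leq K,\qquad\text{where}\quad K=\frac{(n-1)R}{t}+\frac{2RL^2e^{\lambda L}}{t^2}\,.$$
Note that $a_j(s)-\omega_j(s)=(y_j(s)-H)/s$. By~(\ref{faster}), and since $Y(t)-H$ is negative,
$$\frac{Y(T)-H}{T}=a_i(T)-\omega_i(T)\leq a_{i_t}(t)-\omega_{i_t}(t)+K\leq\frac{Y(t)-H}{t}+K\leq\frac{Y(t)-H}{T}+K.$$
Multiplying by $T$ completes the proof.
\end{proof}

\begin{lemma}[Escape Lemma]\label{escape}
There is a time $t_e$, depending only on $\lambda$, such that for any track, any $i$, and any $t\geq t_e$,
$$a_i(t)\leq\frac{\xi_i(t)-\min_j\xi_j(0)}{t}+\frac{2n\lambda R}{\ln t}\,.$$
\end{lemma}

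\begin{proof}
Let $L=\lfloor 2\ln t/(3\lambda)\rfloor$. Pick an integer $t'\in[t^{3/4},t^{3/4}+L]$ such that $L$ divides $t-t'$, and cut $[t',t]$ into at most $t/L$ windows of length $L$. A window that starts at $s\geq t'$ has $e^{\lambda L}/s\leq t^{-1/12}$. By Lemma~\ref{window}, it adds at most $(1+o(1))nR$ to $Y$, where the $o(1)$ term depends only on $t$ and $\lambda$. By~(\ref{ystep}), $Y(t')\leq Y(0)+Rt'$. For $t$ large enough in terms of $\lambda$, we conclude that
$$Y(t)-Y(0)\leq Rt'+(1+o(1))\frac{nRt}{L}\leq\frac{2n\lambda Rt}{\ln t}\,.$$
It remains to note that $Y(0)=-\min_j\xi_j(0)$.
\end{proof}

The lemma uses no information past time $t$, and we are free to restart the clock and to move the origin. Applying it to $(v,x)$ and to $(-v,-x)$ gives the form that we need next.

\begin{corollary}\label{restart}
In a directed flock on the line, suppose that a set $G$ of $k$ birds listens only to its own members during $[t,T)$, where $T-t\geq t_e$. Let $D$ be the diameter of $G$ at time $t$. For $i\in G$, the mean velocity $\bar v_i=(x_i(T)-x_i(t))/(T-t)$ satisfies
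$$|v_i(T)-\bar v_i|\leq\frac{2k\lambda R}{\ln(T-t)}+\frac{D}{T-t}\,.$$
\end{corollary}

\subsection{The Thickness Potential}\label{thick}

We prove Theorem~\ref{upper}. By projecting on an arbitrary unit vector, we may assume that $d=1$. Fix a large integer $t_0$. In this section, ``large'' always means large in terms of $n,\lambda,R,R_0$ alone. Choose the unit of length so that
\begin{equation}\label{unit}
\frac{4\lambda R}{\ln t_0}=1.
\end{equation}
In this unit, $R$ and $R_0$ are $O(\ln t_0)$. Write $w_i(s)=x_i(s)/s$. By Corollary~\ref{restart}, applied to all the birds from time $0$,
\begin{equation}\label{short}
|v_i(s)-w_i(s)|\leq \frac n2+\frac{3R_0}{s}\leq n\qquad(s\geq t_0).
\end{equation}
The equation of motion reads $(s+1)w_i(s+1)=s\,w_i(s)+v_i(s+1)$. Thus $w_i(s+1)$ lies between $w_i(s)$ and $v_i(s+1)$, and
\begin{equation}\label{wspeed}
|w_i(s+1)-w_i(s)|=\frac{|v_i(s+1)-w_i(s+1)|}{s}\leq\frac ns\qquad(s\geq t_0).
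\end{equation}

\paragraph{Spans.}

The {\em span} $J_i(s)$ of bird $i$ is the closed interval with endpoints $w_i(s)$ and $v_i(s)$. Let $S(s)$ be the union of the spans, and let $|\cdot|$ denote length. It is enough to find a single time at which $S$ is short.

\begin{lemma}\label{lock}
If $|S(t_1)|\leq 11n$ for some $t_1\geq t_0$, then from time $t_1$ on each velocity stays in an interval of length $12n$.
\end{lemma}

\begin{proof}
Extend each span at time $t_1$ by $\frac12$ at both ends, and group the birds by the connected components of the resulting union. For a group $B$, let $I_B$ be the convex hull of its original spans. The intervals $I_B$ have length at most $12n$ and lie at distance at least $1$ from one another.

Suppose that, at some time $s\geq t_1$, every span is contained in the interval of its group. Birds of different groups are then at distance at least $s>R$, so they do not listen to each other. Hence $v_i(s+1)$ is in the interval of the group of $i$, and so is $w_i(s+1)$. The lemma follows by induction.
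\end{proof}

The {\em thickness} $U(c)$ of a family of intervals at a point $c$ is the length of the longest interval that contains $c$, or $0$ if there is none. The {\em potential} of the family is
$$\Phi=\int_{\mathbb R}\ln(1+U(c))\,dc.$$
Let $\Phi(s)$ be the potential of the spans at time $s$. By~(\ref{short}), $0\leq\Phi(s)\leq n^3$ for $s\geq t_0$.

\begin{lemma}[Thinning Lemma]\label{thin}
For any $t\geq t_0$, there is an integer $T>t$ such that $\gamma=1-t/T$ is at most $\frac12$ and
$$\Phi(T)\leq\Phi(t)-\gamma\,\bigl(|S(t)|-10n\bigr).$$
\end{lemma}

We postpone the proof and finish the argument. Starting from $t_0$, apply the lemma repeatedly until we reach a time $t_1$ with $|S(t_1)|\leq 11n$. Each application lowers the potential by at least $n\gamma$, so the values of $\gamma$ add up to at most $n^2$. Each one multiplies the time by $(1-\gamma)^{-1}\leq e^{2\gamma}$. The process therefore stops, with $t_1\leq e^{2n^2}t_0$.

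Given a large $t$, choose $t_0=\lfloor e^{-2n^2}t\rfloor$. By Lemma~\ref{lock} and~(\ref{unit}), in the original unit of length,
$$|v_i(s)-v_i(t)|\leq 12n\cdot\frac{4\lambda R}{\ln t_0}\leq\frac{50\,n\lambda R}{\ln t}\qquad\text{for all } s\geq t.$$
This shows that the limit exists and proves Theorem~\ref{upper}. \hfill$\Box$

\paragraph{Proof of Lemma~\ref{thin}.}

We choose a time scale at which the birds form isolated teams, each one concentrated near a point. We then bound what a single team can add to the potential.

\medskip\noindent{\em Forming teams.}
Let $\eta=1/(20n^2)$. Sort the numbers $w_i(t)$ and consider the $n-1$ gaps between consecutive ones. The $n$ intervals $(\eta^{3m+1},\eta^{3m-1}]$, for $1\leq m\leq n$, are disjoint, so one of them contains the length of no gap. For this $m$, put $\sigma=\eta^{3m}$ and $T=t+\lceil\sigma t\rceil$. Since $t_0$ is large,
$$\sigma/2\leq\gamma\leq 2\sigma<\tfrac12\qquad\text{and}\qquad T-t\geq t_0^{2/3}.$$
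Cut the sorted list at each gap longer than $\sigma/\eta$, and call the pieces {\em teams}. Within a team, the numbers $w_i(t)$ differ by at most
$$n\eta\sigma\leq\delta,\qquad\text{where}\quad\delta=\frac{\gamma}{10n}\,.$$
Between teams, they differ by more than $\sigma/\eta\geq 10n^2\gamma$. By~(\ref{wspeed}), no $w_i$ moves by more than $n(T-t)/t\leq 2n\gamma$ during $[t,T]$. The teams thus remain separated in $w$ by at least $\gamma\geq\eta^{3n}/2>R/t_0$, and no team listens to another in that period.

A team $G$ of $k$ birds has diameter at most $\delta t$ at time $t$, and $T-t=\gamma T$. By Corollary~\ref{restart} and~(\ref{unit}), the mean velocity $\bar v_i$ of any $i\in G$ over $[t,T]$ satisfies
\begin{equation}\label{team}
|v_i(T)-\bar v_i|\leq\frac{3k}{4}+\frac{1}{10n}\leq k.
\end{equation}
Note also that $w_i(T)=(1-\gamma)w_i(t)+\gamma\bar v_i$.

\medskip\noindent{\em Rounding.}
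Let $w_G$ be the value of $w_i(t)$ for one member of $G$. For each $i\in G$, replace the endpoint $w_i(t)$ of $J_i(t)$ by $w_G$, and the endpoint $w_i(T)$ of $J_i(T)$ by $(1-\gamma)w_G+\gamma\bar v_i$. Each endpoint moves by at most $\delta$, and all lengths remain below $n+1$.

Moving one endpoint by at most $\delta$ changes a potential by at most $(n+2)\delta$. Indeed, the symmetric difference of the old and new intervals has measure at most $\delta$, and there the integrand changes by at most $\ln(n+2)$. On their intersection, it changes by at most $\delta/(1+l)$, where $l$ is the smaller of the two lengths, and this contributes at most $\delta$.

Write $\hat U,\hat\Phi,\hat S$ for the thickness, potential, and union of the rounded spans at time $t$, and $\hat U',\hat\Phi'$ for the thickness and potential at time $T$. Then
\begin{equation}\label{round}
|\hat\Phi-\Phi(t)|+|\hat\Phi'-\Phi(T)|\leq\frac{(n+2)\gamma}{5}\qquad\text{and}\qquad|\hat S|\geq|S(t)|-\frac1{10}\,.
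\end{equation}

\medskip\noindent{\em The gain of one team.}
Let $\hat U_G$ and $\hat U_G'$ be the thickness functions of the rounded spans of $G$ alone. Define the {\em gain}
$$g_G(c)=\max\Bigl\{0,\ \ln\frac{1+\hat U_G'(c)}{1+(1-\gamma)\hat U_G(c)}\Bigr\}.$$
We claim that $\int g_G\leq 8\gamma k$. Translate the axis so that $w_G=0$. By symmetry, it suffices to bound the integral over $c>0$ by $4\gamma k$.

Let $b=\max\{0,\max_{i\in G}v_i(t)\}$, so that $\hat U_G=b$ on $(0,b]$. The rounded span of $i\in G$ at time $T$ has endpoints $\gamma\bar v_i$ and $v_i(T)$. The team is isolated, so $\bar v_i$ and $v_i(T)$ are at most $b$, and the gain vanishes for $c>b$. Suppose that the span contains a point $c\in(0,b]$. There are two cases.
\begin{itemize}
\item If $v_i(T)\geq c$, then by~(\ref{team}) its length is
$$|v_i(T)-\gamma\bar v_i|\leq(1-\gamma)v_i(T)+\gamma k\leq(1-\gamma)b+\gamma k.$$
\item Otherwise, $v_i(T)<c\leq\gamma\bar v_i$. Then $c\leq\gamma b$ and, by~(\ref{team}), its length is
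$$\gamma\bar v_i-v_i(T)\leq\bar v_i-v_i(T)\leq k.$$
\end{itemize}
So $\hat U_G'$ exceeds $(1-\gamma)b$ by at most $k$ on $(0,\gamma b]$ and by at most $\gamma k$ on the rest of $(0,b]$. Since $\ln x\leq x-1$ and $\gamma\leq\frac12$,
$$\int_0^\infty g_G(c)\,dc\leq\frac{k\cdot\gamma b+\gamma k\cdot b}{1+(1-\gamma)b}\leq 4\gamma k,$$
which proves the claim.

\medskip\noindent{\em Adding up.}
At any point $c$, we have $\hat U'(c)=\hat U_G'(c)$ for some team $G$, and $\hat U(c)\geq\hat U_G(c)$. It follows that
$$\ln(1+\hat U')\leq\ln\bigl(1+(1-\gamma)\hat U\bigr)+\sum_G g_G\leq\ln(1+\hat U)-\frac{\gamma\hat U}{1+\hat U}+\sum_G g_G.$$
Over a rounded span of length $l$, the integral of $1/(1+\hat U)$ is at most $l/(1+l)<1$. Hence
$$\int\frac{\hat U}{1+\hat U}=|\hat S|-\int_{\hat S}\frac{1}{1+\hat U}\geq|\hat S|-n.$$
The team sizes add up to $n$, so $\hat\Phi'\leq\hat\Phi-\gamma(|\hat S|-9n)$. By~(\ref{round}), undoing the rounding costs at most $(n+2)\gamma/5+\gamma/10\leq n\gamma$. \hfill$\Box$

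\subsection{Flying at Constant Speed}\label{speed}

We prove Theorem~\ref{vicsekthm}. Rotating the plane adds a constant to all headings, which affects neither rule. We begin with birds whose headings fit in an open half-plane.

\begin{lemma}\label{narrow}
Suppose that all headings are in $[-\alpha,\alpha]$, with $\alpha<\pi/2$. Under either rule they remain there, and the second coordinates of the birds form a directed flock on the line, with range $R$ and with $\lambda$ replaced by $\lambda+2\ln(1/\cos\alpha)$.
\end{lemma}

\begin{proof}
Write $\theta_j$ for $\theta_j(t)$ and $\phi$ for $\theta_i(t+1)$. Both rules place $\phi$ in $[-\alpha,\alpha]$. Under angle averaging, $\sum_jp_{ij}(\theta_j-\phi)=0$, and the mean value theorem gives $\theta_j-\phi=m_j(\sin\theta_j-\sin\phi)$ with $1\leq m_j\leq 1/\cos\alpha$. Under vector averaging, $\sum_jp_{ij}\sin(\theta_j-\phi)=0$, and
$$\sin(\theta_j-\phi)=m_j(\sin\theta_j-\sin\phi),\qquad\text{with}\quad m_j=\frac{\cos\frac12(\theta_j-\phi)}{\cos\frac12(\theta_j+\phi)}\,.$$
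In both cases, $\cos\alpha\leq m_j\leq 1/\cos\alpha$, and $\sin\phi$ is the average of the numbers $\sin\theta_j$ with weights proportional to $p_{ij}m_j$. These weights have the same support as the old ones, and the weight of $i$ is at least $p_{ii}\cos^2\alpha$.
\end{proof}

By Theorem~\ref{upper}, the headings converge whenever they fit in an interval shorter than $\pi$. This takes care of convergence under vector averaging.

\paragraph{Peeling.}

Under angle averaging, the headings may go almost all the way around the circle, and then no coordinate of the velocity is monotone in $\theta$. We show, by induction on $n$, that they converge whenever they lie in an interval of length $\beta<2\pi$. The idea is that the birds with the largest headings must eventually leave the others.

The largest heading decreases to a limit $M$. Define the {\em depth} of bird $i$ as $u_i=M-\theta_i$. The depths are averaged by $P(t)$, they satisfy $|u_i|\leq\beta$, and their minimum increases to $0$. Let $\xi_i$ be the coordinate of $x_i$ in the direction $(\cos M,\sin M)$, so that
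$$\xi_i(t+1)-\xi_i(t)=\cos u_i(t+1).$$

Fix $\eps>0$. After some time, all depths exceed $-\eps$, and then $\cos u_i\geq 1-|u_i|\geq 1-2\eps-u_i$. From that time on, $(1-2\eps-u_i,\ \xi_i)$ is a track. The speeds are bounded, so restarting the clock changes $\xi_i/t$ only by $o(1)$. Since $\eps$ is arbitrary, the Escape Lemma gives
\begin{equation}\label{ahead}
\xi_i(t)/t\geq 1-u_i(t)-o(1).
\end{equation}
Since $\beta<2\pi$, there is some $0<\kappa\leq\frac12$ such that $\cos u\leq 1-\kappa u^2$ for $|u|\leq\beta$. For any $\delta>0$, it follows that $\cos u\leq 1+\kappa\delta^2-2\kappa\delta u$. So $(2\kappa\delta u_j-1-\kappa\delta^2,\ -\xi_j)$ is also a track, and
\begin{equation}\label{behind}
\xi_j(t)/t\leq 1+\kappa\delta^2-2\kappa\delta\,u_j(t)+o(1).
\end{equation}
Compare a bird $i$ of depth at most $\kappa\delta^2/2$ with a bird $j$ of depth at least $\delta$. By~(\ref{ahead}, \ref{behind}),
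$$\xi_i(t)-\xi_j(t)\geq\bigl(\kappa\delta^2/2-o(1)\bigr)t.$$
After some time, which depends on $\delta$, no two such birds are within range of each other.

Set $\delta_0=1$ and $\delta_{k+1}=\kappa\delta_k^2/2$. Pick a time late enough for $\delta_0,\ldots,\delta_{n-1}$, and such that all depths exceed $-1$. At least one depth is nonpositive, so one of the $n$ intervals $(\delta_{k+1},\delta_k)$, for $0\leq k<n$, contains no depth. Let $A$ be the nonempty set of birds of depth at most $\delta_{k+1}$. Neither $A$ nor its complement listens to the other at this step, so the interval is still empty at the next one. By induction on time, the two sets never interact again. The headings in $A$ fit in an interval of length $2<\pi$, so they converge. The other headings converge by induction on $n$.

\paragraph{The Rate.}

Under either rule, birds with different limit headings have different limit velocities, so they are eventually out of range for good. Each class of birds with a common limit is then isolated, and its headings come to lie in an arbitrarily short interval. We restart the clock at such a time and apply Lemma~\ref{narrow} and Theorem~\ref{upper} with a small $\alpha$. The constant $50$ grows by a factor that tends to $1$ as $\alpha\to0$ and $t\to\infty$. This completes the proof of Theorem~\ref{vicsekthm}. \hfill$\Box$

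\section{The Lower Bound}

We prove Theorem~\ref{lower}. By scaling, we may take $R=1$. Put
$$\rho=e^{-\lambda},\qquad q=1-\rho,\qquad h=\Bigl\lfloor\frac{n-3}{6}\Bigr\rfloor,\qquad\ell=\frac{h+1}{3}\,.$$
Note that $\ell\geq\frac13$ and $\ell\geq n/24$. We use $6h+3$ birds. Any others sit at the origin and take no part. A bird that listens to another gives it weight $q$ and keeps weight $\rho$. We define the dynamics without regard to distances and check the range condition as we go. Throughout, $\Delta_0>0$ is small enough in terms of $n$ and $\lambda$.

\subsection{The Three Squads}

The birds form three {\em squads}, indexed by the integers modulo $3$. A squad consists of a {\em head} and, on each side of it, $h$ {\em relays} at intervals of $\frac12$. All its members start with the same velocity. A relay always listens to the adjacent bird in the direction of its head. Let $X_k$ and $V_k$ be the position and velocity of head $k$.
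\begin{equation*}
\text{\sc Initial Conditions}\quad
\begin{cases}
\,(X_0,X_1,X_2)=(\ell,\,0,\,0);\\
\,(V_0,V_1,V_2)=(\Delta_0,\,0,\,\Delta_0).
\end{cases}
\end{equation*}
For any integer $k$, define
$$D_k=(-1)^k(X_k-X_{k+1})\qquad\text{and}\qquad W_k=(-1)^k(V_k-V_{k+1}).$$
Because the indices of the heads are taken modulo $3$,
\begin{equation}\label{hex}
D_{k+1}=D_k-D_{k-1}\qquad\text{and}\qquad W_{k+1}=W_k-W_{k-1}.
\end{equation}
Time is divided into phases $[t_k,t_{k+1})$, with $t_0=0$.

\begin{quotation}
\noindent{\sc Listening Rule}: During phase $k$, head $k$ listens to the nearest member of squad $k+1$, and the other two heads listen only to themselves. The next phase starts at the first time $t_{k+1}>t_k$ at which $D_{k+1}\geq\ell$.
\end{quotation}

\paragraph{Integrity of the Squads.}

If relay $r$ listens to $r'$, then $v_r(s+1)-v_r(s)=q(v_{r'}(s)-v_r(s))$. The change in $x_{r'}-x_r$ up to time $t$ therefore telescopes:
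$$\sum_{s=1}^t\bigl(v_{r'}(s)-v_r(s)\bigr)=\frac{v_r(t+1)-v_r(1)}{q}\,.$$
This is at most $\Delta_0/q\leq 0.1$ in absolute value. Consecutive members of a squad thus stay in order, at distances between $0.4$ and $0.6$, and the relays obey the range condition. Moreover, any point within $0.4h+1$ of a head is within distance $1$ of a member of its squad. Since $\ell+\frac1{12}\leq 0.4h+1$, head $k$ obeys the range condition as long as $|D_k|\leq\ell+\frac1{12}$.

\subsection{Velocity Analysis}

Let $\Delta_k$ be the difference between the largest and smallest velocities in the squads at time $t_k$, and put $\Delta_{-2}=\Delta_{-1}=\Delta_0$. Define the error term
$$E_k=\Delta_k\exp\Bigl(-\frac{\lambda\ell}{4\Delta_k}\Bigr).$$
Both $\Delta_k$ and $E_k$ are nonincreasing. During $[t_k,t_{k+1}]$, the velocities $V_{k+1}$ and $V_{k+2}$ do not change, so $W_{k+1}$ has a constant value, which we call $\delta_k$.

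\begin{lemma}\label{phases}
Every phase ends, the range condition always holds, and the heads stay within a bounded distance of one another. For all $k\geq0$,
$$\Delta_{k+1}\geq\delta_k\geq\Delta_k\bigl(1-8e^{-N_k}\bigr)\geq 0.9\,\Delta_k,\qquad\text{where}\quad N_k=\frac{\lambda\ell}{5\Delta_k}\,.$$
\end{lemma}

\begin{proof}
We show by induction that the following hold at time $t_k$.
\begin{itemize}
\item[(i)] $\Delta_j\geq0.9\,\Delta_{j-1}$ for $-1\leq j\leq k$.
\item[(ii)] $W_k>0$. The velocities in squad $k+1$ are within $E_{k-1}$ of $V_{k+1}$, and those in squads $k$ and $k+2$ are within $2E_{k-2}$ of $V_k$.
\item[(iii)] $\ell\leq D_k\leq\ell+\Delta_0$ and $|D_{k-1}-\ell|\leq\frac1{12}$.
\end{itemize}
The case $k=0$ is immediate from the initial conditions. Assume the three statements for $k$.

\smallskip\noindent{\em The velocity gap.}
By~(ii), at time $t_k$ we have $W_k\geq\Delta_k-4E_{k-2}$ and $|W_{k-1}|\leq2E_{k-2}$. By~(\ref{hex}), $\delta_k\geq\Delta_k-6E_{k-2}$. By~(i), $\Delta_{k-2}\leq\frac54\Delta_k$, so $E_{k-2}\leq\frac54\Delta_ke^{-N_k}$. Since $N_k\geq N_0$ is large,
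$$\Delta_k\geq\delta_k\geq\Delta_k(1-8e^{-N_k})\geq0.9\,\Delta_k.$$

\smallskip\noindent{\em The length of the phase.}
By~(\ref{hex}) and~(iii), $|D_{k+1}|\leq\frac1{12}+\Delta_0\leq\ell/2$ at time $t_k$. It then increases by $\delta_k$ at each step. So the phase ends, with $\ell\leq D_{k+1}\leq\ell+\Delta_0$, and its length $L_k$ satisfies
$$\frac{\ell}{2\Delta_k}\leq L_k\leq\frac{2\ell}{\Delta_k}\,.$$
At time $t_{k+1}$, two heads still differ in velocity by $\delta_k$. Hence $\Delta_{k+1}\geq\delta_k$, which gives~(i) for $k+1$.

\smallskip\noindent{\em The range.}
Squad $k+1$ listens only to its own members during the phase, so its velocities remain within $E_{k-1}$ of $V_{k+1}$. After $s$ steps, therefore, $|W_k|\leq\rho^s\Delta_k+E_{k-1}$. Summing over $s\leq L_k$ and using~(i), we find that, throughout $[t_k,t_{k+1}]$,
$$|D_k-\ell|\leq\Delta_0+\frac{\Delta_0}{q}+\frac{2\ell E_{k-1}}{\Delta_k}\leq\Delta_0+\frac{\Delta_0}{q}+3\ell\exp\Bigl(-\frac{\lambda\ell}{4\Delta_0}\Bigr)\leq\frac1{12}\,.$$
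This verifies the range condition and gives~(iii) for $k+1$. It also shows that $|D_k|$ and $|D_{k+1}|$ stay below $\ell+1$ during the phase.

\smallskip\noindent{\em The quality of the copy.}
Give a baton to some bird at time $t_{k+1}$ and run time backward. At each step, if the holder listens to another bird, pass the baton to that bird with probability $q$. The velocity of the first bird at time $t_{k+1}$ is the expected velocity of the holder at time $t_k$. Within $h+1$ passes, a baton from squad $k$ enters squad $k+1$, which it never leaves, and a baton from either other squad comes to rest at its own head. Since $L_k\geq\ell/(2\Delta_0)$ is large, this fails to happen with probability at most
$$\sum_{j=0}^h\binom{L_k}{j}q^j\rho^{L_k-j}\leq(h+1)L_k^h\,\rho^{L_k-h}\leq\rho^{L_k/2}\leq\frac{E_k}{\Delta_k}\,.$$
So, at time $t_{k+1}$, the velocities in squads $k+1$ and $k+2$ are within $E_k$ of those of their heads. The velocities in squad $k$ are within $E_{k-1}+E_k\leq2E_{k-1}$ of $V_{k+1}$. Together with $W_{k+1}=\delta_k>0$, this is~(ii) for $k+1$.
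\end{proof}

It remains to solve the recurrence. Since $N_k$ is large, the lemma gives
$$N_{k+1}\leq N_k+16N_ke^{-N_k}\leq N_k+e^{-N_k/2}.$$
Using $e^{x/2}\leq1+x$ for $0\leq x\leq1$, we find that $e^{N_{k+1}/2}\leq e^{N_k/2}+1$. Therefore
$$\Delta_k\geq\frac{\lambda\ell}{10\ln(k+e^{N_0/2})}\,.$$
Any time $t$ belongs to a phase $k\leq t$, in which two heads differ in velocity by $\delta_k\geq0.9\,\Delta_k$. By Theorem~\ref{upper} their velocities converge, and the limits are equal because the heads stay a bounded distance apart. One of the two is thus at least $\delta_k/2$ away from its limit. Since $\ell\geq n/24$, for all large $t$,
$$\frac{\delta_k}{2}\geq\frac{0.045\,\lambda\ell}{\ln(t+e^{N_0/2})}\geq\frac{n\lambda}{600\ln t}\,,$$
which proves Theorem~\ref{lower}. \hfill$\Box$

\section{Concluding Remarks}

We have shown that, for small $\eps$, the worst-case relaxation time of directed flocking is $\exp\Theta(n\lambda R/\eps)$. The slow flock uses a cycle of one-way links that are switched on and off at the right moments. It would be interesting to know whether a fixed vision cone, or a fixed set of unequal radii, can produce such a cycle, or whether those rules always relax faster. For the Vicsek model we have proved only the upper bound. Finally, our argument needs a finite range of sight, so it says nothing about purely topological rules, in which a bird follows its nearest neighbors however far away they are.

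\begin{thebibliography}{99}\small

\bibitem{ABR} Ancona, F., Bentaibi, M., Rossi, F. {\em Exponential convergence of multiagent systems with lack of connection}, arXiv:2510.11334, 2025.

\bibitem{BHOT} Blondel, V.D., Hendrickx, J.M., Olshevsky, A., Tsitsiklis, J.N. {\em Convergence in multiagent coordination, consensus, and flocking}, Proc. 44th IEEE Conference on Decision and Control, 2005.

\bibitem{chazelle} Chazelle, B. {\em The convergence of bird flocking}, J. ACM 61 (2014), 21:1--35; arXiv:0905.4241.

\bibitem{CK} Chazelle, B., Karntikoon, K. {\em Quick relaxation in collective motion}, arXiv:2207.00213, 2022.

\bibitem{cotil} Cotil, A. {\em Flocking of the Cucker-Smale and Motsch-Tadmor models on general weighted digraphs via a probabilistic method}, arXiv:2202.04899, 2022.

\bibitem{CS} Cucker, F., Smale, S. {\em Emergent behavior in flocks}, IEEE Trans. Automatic Control 52 (2007), 852--862.

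\bibitem{ET} Etesami, S.R., Touri, B. {\em Heterogeneous Hegselmann-Krause dynamics need not converge}, arXiv:2610.20783, 2026.

\bibitem{HB} Hendrickx, J.M., Blondel, V.D. {\em Convergence of different linear and non-linear Vicsek models}, Proc. 17th MTNS (2006), 1229--1240.

\bibitem{HT} Hendrickx, J.M., Tsitsiklis, J.N. {\em Convergence of type-symmetric and cut-balanced consensus seeking systems}, IEEE Trans. Automatic Control 58 (2013), 214--218.

\bibitem{illner} Illner, R. {\em On the number of collisions in a hard sphere particle system in all space}, Transport Theory Statist. Phys. 18 (1989), 71--86.

\bibitem{JLM} Jadbabaie, A., Lin, J., Morse, A.S. {\em Coordination of groups of mobile autonomous agents using nearest neighbor rules}, IEEE Trans. Automatic Control 48 (2003), 988--1001.

\bibitem{lawler} Lawler, G.F. {\em A self-avoiding random walk}, Duke Math. J. 47 (1980), 655--693.

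\bibitem{lorenz} Lorenz, J. {\em A stabilization theorem for dynamics of continuous opinions}, Physica A 355 (2005), 217--223.

\bibitem{martin} Martin, S. {\em Multi-agent flocking under topological interactions}, arXiv:1311.6046, 2013.

\bibitem{MH} Martin, S., Hendrickx, J.M. {\em Continuous-time consensus under non-instantaneous reciprocity}, arXiv:1409.8332, 2014.

\bibitem{moreau} Moreau, L. {\em Stability of multiagent systems with time-dependent communication links}, IEEE Trans. Automatic Control 50 (2005), 169--182.

\bibitem{MT} Motsch, S., Tadmor, E. {\em A new model for self-organized dynamics and its flocking behavior}, J. Stat. Phys. 144 (2011), 923--947.

\bibitem{PCC} Proskurnikov, A.V., Calafiore, G., Cao, M. {\em Recurrent averaging inequalities in multi-agent control and social dynamics modeling}, arXiv:1910.14465, 2019.

\bibitem{shen} Shen, J. {\em Cucker-Smale flocking under hierarchical leadership}, SIAM J. Appl. Math. 68 (2007), 694--719.

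\bibitem{vicsek} Vicsek, T., Czir\'ok, A., Ben-Jacob, E., Cohen, I., Shochet, O. {\em Novel type of phase transition in a system of self-driven particles}, Phys. Rev. Lett. 75 (1995), 1226--1229.

\bibitem{yin} Yin, X., Gao, Z., Yue, D., Fu, Y. {\em Convergence of velocities for the short range communicated discrete-time Cucker-Smale model}, Automatica 129 (2021), 109659.

\end{thebibliography}
\end{document}
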